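\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}%
 {-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Berk}{\mathrm{Berk}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
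\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Kinks in Families of Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a quasi-compact family of covers of non-archimedean curves and an open disk $D$ in the base. Obus and Wewers gave a criterion for the inverse image of $D$ to be a disk in some member of the family, for towers of Galois covers in mixed characteristic. We prove it for arbitrary finite covers over any non-archimedean field, with no condition on the branch locus. For algebraic families, quasi-compactness is not needed either. We also show that the different and all depth Swan conductors are piecewise linear in the parameter and the radius jointly. If the covers are given only over $D$, the criterion holds after enlarging the ground field. Without this enlargement it fails, already for $\ZZ/p$-covers defined by bounded power series.
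\end{abstract}

\section{Introduction}\label{Sintro}

Let $f\colon Y\to X$ be a finite morphism of curves over a non-archimedean field $K$, and let $D\subset X$ be an open unit disk with parameter $T$. For $r>0$, let $D[r]$ be the closed disk $v(T)\geq r$. Suppose that for arbitrarily small $r$ we can move $f$ in a given family so that the inverse image of $D[r]$ becomes a disk. Can we do the same for $D$?

Obus and Wewers \cite[Theorem 5.2]{OW16} proved that we can under the following hypotheses. The field $K$ is discretely valued of mixed characteristic. The family $\mc F$ consists of towers of Galois covers, and its parameter space $\mc A$ is quasi-compact and quasi-separated. Branch points neither collide nor leave $D$, and the inverse images of large subdisks of $D$ are connected. They suggested that the restrictions on $K$ should be unnecessary \cite[Remark 1.1]{OW16}.

Our main result (Theorem \ref{Tmain}) holds over every complete non-trivially valued field, and for every finite flat family of covers with reduced fibers. The covers may be non-Galois, inseparable or singular, and nothing is assumed about their branch points. The theorem states that if $\mc F_{a_i}^{-1}(D[r_i])$ is a disjoint union of closed disks for a sequence $r_i\to0$, then $\mc F_a^{-1}(D)$ is a disjoint union of open disks for all $a$ in a nonempty open subset of $\mc A$. For connected inverse images this is the conclusion of Obus and Wewers. If the family is algebraic, then $\mc A$ need not be quasi-compact. For instance, it can be any subvariety of a Hurwitz space that carries a family of covers of $X$.

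Obus and Wewers also phrase their result as saying that a certain kink of the different, or of a depth Swan conductor, achieves its minimum on $\mc A$. For this they assume that the covers are residually purely inseparable, and for Swan conductors they impose a further condition on an intermediate cover. They expected the first assumption to be removable for the different \cite[Remark 5.4]{OW16}. Corollary \ref{Ckinks} removes both assumptions, for all finite groups, all characters and all slopes. It shows, moreover, that these functions factor through a compact polyhedral set.

One hypothesis remains: as in \cite{OW16}, the covers extend across the boundary of $D$. It is natural to try to drop it, since the local lifting problem concerns extensions of power series rings. We determine what happens. Without this hypothesis, the required member of the family always exists over some complete extension of $K$ (Theorem \ref{Topen}). It need not exist over the completed algebraic closure of $K$ (Theorem \ref{Tcounter}). The counterexample is a family of $\ZZ/p$-covers with bounded coefficients, constant branch locus and connected fibers, and it exists in both mixed and equal characteristic.

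The question arose in the work of Obus and Wewers on the Oort conjecture \cite{OW14}, and their criterion is used for other groups in \cite{Ob17} and \cite{KR}. Dang \cite{Da} adapted their method of detecting kinks to cyclic covers of the line in equal characteristic. For a single cover, piecewise linearity in the radius and formulas for the slopes are known from work of L\"utkebohmert \cite{Lu93}, Ramero \cite{Ra05}, Cohen--Temkin--Trushin \cite{CTT} and Bah \cite{Ba}. Welliaveetil \cite{We} studied Temkin's profile functions in families by model-theoretic methods.

The proof in \cite{OW16} reduces to $\ZZ/p$-covers and computes with Kummer equations. We instead regard the radius as one more parameter and apply the reduced fiber theorem of Bosch, L\"utkebohmert and Raynaud to the enlarged family. This device is due to Abbes and Saito \cite{AS02}, who used it to study ramification filtrations. (The reduced fiber theorem also appears in \cite[Proposition 4.9]{OW16}, for a fixed radius.) The pairs $(a,r)$ for which the inverse image is a union of disks then come from the smooth locus of a single formal model. They form a quasi-compact set, and so the maximum principle applies to the radius itself.

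In \S\ref{Ssingle} we relate disks, differents and Swan conductors for a single cover. In \S\ref{SPL} we study piecewise linear functions on rigid spaces, and in \S\ref{Srelative} we construct the formal models. The main result is proved in \S\ref{Smain}. Families that are given only over the open disk are treated in \S\ref{Sopen}.

\subsection{Notation/Conventions.}\label{Snotation}
The field $K$ is complete for a non-trivial valuation $v\colon K^\times\to\RR$, with valuation ring $R$. Its characteristic and residue characteristic are arbitrary. We write $C$ for a completed algebraic closure and put $\Gamma=v(C^\times)$. Points of rigid spaces are classical unless stated otherwise. Fibers are always taken over $C$, or over the algebraically closed field under discussion. An \emph{open} (resp.\ \emph{closed}) \emph{disk} is a space isomorphic over that field to the open (resp.\ closed) unit disk. Formal schemes are admissible and quasi-compact.

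We write qcqs for quasi-compact and quasi-separated. Following \cite{OW16}, a statement holds \emph{locally on} a qcqs space $\mc A$ if it holds after a flat surjective base change $\mc A'\to\mc A$ with $\mc A'$ qcqs, and on each piece of a finite affinoid covering of $\mc A'$. The image of a flat morphism of qcqs spaces is a qcqs admissible open \cite[Corollary 5.11]{BL93}. Hence being a qcqs admissible open is a local property of a subset of $\mc A$.

\section{Ramification of a single cover}\label{Ssingle}

In this section we work over $C$, with valuation ring $C^\circ$ and residue field $k$. Everything applies equally to any complete algebraically closed extension of $K$.

\subsection{Geometric setup.}\label{Ssetup}
Let $\mf U$ be a smooth affine formal curve over $C^\circ$ with generic fiber $U$. Let $T$ be a function on $\mf U$ whose zero scheme is a section, called the \emph{center}. For $r\in\Gamma_{\geq0}$ put
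\[
D[r]=\{x\in U\mid v(T(x))\geq r\},\qquad D(r)=\{x\in U\mid v(T(x))>r\},\qquad D=D(0).
\]
Thus $D(r)$ is an open disk, $D[r]$ is a closed disk for $r>0$, and $D[0]=U$. If $v(s)=r$, then the canonical model of $D[r]$, with the function $t=T/s$, is again a pair like $(\mf U,T)$. The Gauss valuation
\[
v_r\Bigl(\sum g_jT^j\Bigr)=\min_j\,(v(g_j)+jr)
\]
defines a type 2 point $x_r$. We denote its completed residue field by $\mc H_r$.

A \emph{cover} is a finite flat morphism $f\colon V\to U$ of degree $n\geq1$ with $V$ reduced. Put $V[r]=f^{-1}(D[r])$ and $V(r)=f^{-1}(D(r))$. Let $\mc E_r$ be the ring of power-bounded functions on $V[r]$, and let $\bar V_r$ be the canonical reduction of $V[r]$. The ring $\mc E_r$ is finite over $\OO^\circ(D[r])$ by \cite[\S6.4]{BGR}. Since $\bar V_r$ is a reduced curve, it is flat over the reduction of $D[r]$. So $\mc E_r$ is locally free of rank $n$. A \emph{basis at $r$} is a basis of $\mc E_r$ over some formal open neighborhood of the center.

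We will use the following observation. Suppose that a basis of a finite $\mc H_r$-algebra has integral structure constants, and that these reduce to the structure constants of a reduced algebra. Then the maximum norm in this basis is submultiplicative and power-multiplicative, so it is the spectral norm. In particular, a basis at $r$ is an $\mc H_r^\circ$-basis of $\prod_{y\mapsto x_r}\mc H(y)^\circ$.

\subsection{Disks and slopes.}
For a point $\bar y\in\bar V_r$, let $\beta_{\bar y}$ be the number of branches at $\bar y$, and let $\delta_{\bar y}$ be the colength of the local ring in its normalization. We define the \emph{Euler characteristic} of $V(r)$ by
\[
\chi(r)=\sum_{\bar y\mapsto\{t=0\}}(\beta_{\bar y}-2\delta_{\bar y}).
\]

\begin{lem}\label{Ldisk}
Let $r\in\Gamma_{\geq0}$.
\begin{enumerate}
\item $V(r)$ is a disjoint union of open disks iff $\bar V_r$ is smooth at all points above $t=0$.
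\item $\chi(r)$ is at most the number of connected components of $V(r)$. Equality holds iff $V(r)$ is a disjoint union of open disks.
\item If $V(r)$ is a disjoint union of open disks, then $V[r']$ is a disjoint union of closed disks for all $r'>r$. If $r>0$ and $V[r]$ is a disjoint union of closed disks, then $V(r)$ is a disjoint union of open disks.
\end{enumerate}
\end{lem}

\begin{proof}
The space $V(r)$ is the union of the formal fibers at the points above $t=0$. A formal fiber of a reduced affinoid curve is connected, and it is an open disk iff the point of the reduction is smooth (\cite[\S6]{Bo77}, \cite[Proposition 2.2]{BL85}). This proves (i). Since $\delta_{\bar y}\geq\beta_{\bar y}-1$, we have $\beta_{\bar y}-2\delta_{\bar y}\leq1$, with equality exactly at smooth points. This proves (ii).

For (iii), note that every component of $V(r)$ or $V[r]$ surjects onto its base. If a component of $V(r)$ is an open disk, its intersection with $V[r']$ is affinoid, and so lies in a closed subdisk. On a closed disk, $T$ is the product of a polynomial $P$ and a unit of constant valuation. Both assertions follow, because for nonconstant $P$ and $c\in\Gamma$ the subset $v(P)\geq c$ (resp.\ $v(P)>c$) of the affine line is a finite disjoint union of closed (resp.\ open) disks.
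\end{proof}

After shrinking $\mf U$, choose a basis $e=(e_i)$ of $\mc E_0$. If $b$ is a basis at $r$, let $\det(e/b)$ be the determinant of the matrix expressing $e$ in terms of $b$. It is a unit on $D(r)$, so we may define
\begin{equation}\label{Enu}
\nu(r):=v\bigl(\det(e/b)|_{T=0}\bigr)=v_r(\det(e/b)).
\end{equation}
This does not depend on the bases, and $\nu(0)=0$. For smooth generically \'etale covers, the next proposition is a form of the known slope formula for the discriminant (cf.\ \cite{Lu93}, \cite{Ra05}, \cite{Ba}). We give a proof that applies to all covers.

\begin{prop}\label{Pslope}
For all $r'>r$ sufficiently close to $r$, we have
\[
\nu(r')-\nu(r)=\tfrac12\,(n-\chi(r))(r'-r).
\]
\end{prop}

\begin{proof}
By rescaling we may assume $r=0$, and we write $r$ for $r'$. Let $B$ be the $T$-adic completion of the reduction of $\mc E_0$, and let $\tilde B=\prod_{w=1}^\beta k[[z_w]]$ be its normalization. Put $\delta=\dim_k\tilde B/B$, so that $\chi(0)=\beta-2\delta$. In the $w$th factor, write $T=u_wz_w^{m_w}+\cdots$ with $u_w\in k^\times$. Then $\sum m_w=n$.

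For each of the $n$ pairs $i=(w,q)$ with $0\leq q<m_w$, put $\alpha_i=q/m_w$. Choose $N$ with $T^N\tilde B\subset B$. Choose $g_i\in\mc E_0$ reducing to $T^Nc_i$, where $c_i\equiv z_w^q\pmod{T\tilde B}$; here $z_w^q$ is understood to be zero in the other factors. The $c_i$ form a $k[[T]]$-basis of $\tilde B$, so the reduction of $\det(g/e)$ has order $nN-\delta$.

Filter $\tilde B$ by giving $z_w$ degree $1/m_w$. The initial forms of the $c_i$ are a $k[T]$-basis of the graded ring
\[
\prod_w k[T][z_w]/(u_wz_w^{m_w}-T).
\]
Hence the structure constant $\bar\gamma_{ij}^l$ of the basis $c$ has order at least $\alpha_i+\alpha_j-\alpha_l$, and its term of that degree is the corresponding structure constant of the graded ring.

The structure constants $\gamma_{ij}^l$ of the basis $T^{-N}g_i$ are quotients of elements of $C^\circ[[T]]$, with denominator $T^N\det(g/e)$, and they reduce to the $\bar\gamma_{ij}^l$. Let $v(s)=r$, and fix compatible rational powers of $s$. Suppose that the reduction of $P\in C^\circ[[T]]$ has order at least $\theta\in\QQ$. Then the finitely many coefficients of $P$ of degree less than $\theta$ have positive valuation. So for small $r>0$, the series $s^{-\theta}P(st)$ is integral and reduces to the degree $\theta$ term of $\bar P(t)$.

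Apply this to the numerators and the denominator. It shows that, for small $r$, the basis $h_i=s^{-\alpha_i}T^{-N}g_i$ has structure constants in $\mc H_r^\circ$, which reduce to those of $\prod_wk(t)[z_w]/(u_wz_w^{m_w}-t)$. This algebra is a product of fields. By \S\ref{Ssetup}, the $h_i$ span the same $\mc H_r^\circ$-module as a basis at $r$. Therefore
\[
\nu(r)=-v_r(\det(h/e))=r\sum_i\alpha_i+nNr-(nN-\delta)r=\Bigl(\frac{n-\beta}{2}+\delta\Bigr)r.\qedhere
\]
\end{proof}

\subsection{The different and the depth Swan conductor.}\label{Sdifferent}
Suppose that $f$ is generically \'etale over $D$. For $y$ above $x_r$, put $n_y=[\mc H(y):\mc H_r]$. Let $\delta_y^{\Berk}$ be the valuation of the annihilator of $\Omega_{\mc H(y)^\circ/\mc H_r^\circ}$, that is, the different of \cite{CTT} written additively. We set
\[
\Delta(r)=\sum_{y\mapsto x_r}n_y\delta_y^{\Berk}.
\]
A finite extension of function fields of one variable over $k$ is simple. By Nakayama's lemma, $\mc H(y)^\circ$ is therefore monogenic over $\mc H_r^\circ$, and $n_y\delta_y^{\Berk}$ is the valuation of its discriminant. Thus, for a basis $b$ at $r$,
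\begin{equation}\label{EDelta}
\Delta(r)=v_r(\disc b)=v_r(\disc e)-2\nu(r).
\end{equation}
Let $d(r)$ be the number of zeroes of $\disc e$ in $D(r)$, counted with multiplicity. This is the right-slope of $v_r(\disc e)$. Proposition \ref{Pslope} and Lemma \ref{Ldisk} give the following version of \cite[Corollary 2.25(i)]{OW16}, in which no residual inseparability is assumed.

\begin{cor}\label{Cslope}
The right-slope of $\Delta$ at $r$ is $d(r)-n+\chi(r)$. If $V(r)$ is connected, this slope is at most $d(r)-n+1$, with equality iff $V(r)$ is an open disk.
\end{cor}

Now suppose that $f$ is \emph{$G$-Galois}: the finite group $G$ acts on $V$ over $U$, and $f$ is generically a $G$-torsor over $D$. For $1\neq\sigma\in G$ and a basis $b$ at $r$, put $i_y(\sigma)=\min_jv_y(\sigma b_j-b_j)$. This is the usual ramification number if $\sigma$ fixes $y$, and it is $0$ otherwise. It depends only on the subgroup generated by $\sigma$. The \emph{depth Swan conductor} of a character $\rho$ of $G$ is
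\[
\sw_\rho(r)=\sum_{\sigma\neq1}i_y(\sigma)(\rho(1)-\rho(\sigma)),
\]
which is independent of $y$. This is the valuation of Kato's conductor \cite{Ka87} in the residually purely inseparable case, and it is the function denoted $\delta_\rho$ in \cite{OW16}. Averaging over $y$ gives
\begin{equation}\label{Esw}
\sw_\rho(r)=\frac1n\sum_{\sigma\neq1}(\rho(1)-\rho(\sigma))\,\iota_\sigma(r),\qquad
\iota_\sigma(r):=\sum_yn_yi_y(\sigma)=v_r\Bigl(\Nm_{V/U}\sum_jX_j(\sigma b_j-b_j)\Bigr).
\end{equation}
Here the $X_j$ are indeterminates, and $v_r$ of a polynomial is the minimum over its coefficients. The sum of $\rho$ over the generators of a cyclic subgroup is an integer. So $\sw_\rho$ is a $\QQ$-linear combination of the $\iota_\sigma$, with coefficients depending only on $G$ and $\rho$.

\section{Piecewise linear functions}\label{SPL}

\subsection{Definitions.}
A $\Gamma$-valued function on a qcqs space $\mc Z$ is \emph{piecewise linear} if, locally on $\mc Z$, it is the valuation of a unit. Such functions form a $\QQ$-vector space, since extracting a root of a unit gives a finite flat cover. Using Laurent coverings, one sees that this space is stable under minima and contains $\min(v(h),M)$ for all $h\in\OO(\mc Z)$ and $M\in\Gamma$.

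A \emph{polyhedral set} in $\RR^m$ is a finite union of bounded polyhedra, each defined by weak linear inequalities with rational coefficients and constant terms in $\Gamma$. Quantifier elimination for divisible ordered abelian groups has two consequences that we use. A compact set defined from polyhedral sets by a first-order formula is polyhedral. A first-order statement about polyhedral sets holds for their $\Gamma$-points iff it holds for their real points.

If $P\subset\RR^m$ is polyhedral, the space $\mc S_P=\{s\in\mathbb G_m^m\mid v(s)\in P\}$ is qcqs. If $\tau\colon\mc Z\to\Gamma^m$ has piecewise linear components, then $\tau^{-1}(P)$ and the \emph{graph} $\{(z,w)\mid v(w)=\tau(z)\}\subset\mc Z\times\mathbb G_m^m$ are qcqs admissible opens. Indeed, this is clear locally on $\mc Z$.

\subsection{Radial subsets.}

\begin{lem}\label{Lradial}
Let $\mc A$ be an affinoid, and let $I\subset\RR^m$ be a product of compact intervals with endpoints in $\Gamma$. Let $W\subset\mc A\times\mc S_I$ be a qcqs admissible open such that whether $(a,s)$ lies in $W$ depends only on $a$ and $v(s)$. Then there are a piecewise linear map $\tau\colon\mc A\to\Gamma^l$ and a polyhedral set $P\subset\RR^l\times I$ such that $(a,s)\in W$ iff $(\tau(a),v(s))\in P$.
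\end{lem}

\begin{proof}
By the Gerritzen--Grauert theorem, $W$ is a finite union of rational domains. Each is given by inequalities $v(g_0)\leq v(g_i)$, where the $g_i$ have no common zero. Choose $M\in\Gamma$ such that $\min_iv(g_i)<M$ everywhere, for each of these domains. The inequalities are unchanged if each $v(g_i)$ is replaced by $\min(v(g_i),M)$. We may therefore assume that all the $g_i$ are Laurent polynomials $\sum_jg_{ij}s^j$ over $\OO(\mc A)$.

Given $a$ and $r\in I\cap\Gamma^m$, we can choose $s$ with $v(s)=r$ such that
\[
v(g_i(a,s))=\min_j\,(v(g_{ij}(a))+j\cdot r)
\]
for all of these finitely many polynomials, because the residue field of $C$ is infinite. Membership in $W$ can be tested at this $s$. For $M'$ large, truncating each $v(g_{ij}(a))$ at $M'$ does not affect $\min(v(g_i(a,s)),M)$. So we can take the functions $\min(v(g_{ij}),M')$ as the components of $\tau$.
\end{proof}

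Fix $r_0\in\Gamma_{>0}$, and put $I=[0,r_0]$ and $\mc S=\mc S_I$. For $\mc A$ qcqs, we call a function $\varphi\colon\mc A\times(I\cap\Gamma)\to\Gamma$ \emph{piecewise linear} if $(a,s)\mapsto\varphi(a,v(s))$ is piecewise linear on $\mc A\times\mc S$.

\begin{prop}\label{Ppoly}
Let $\mc A$ be an affinoid, and let $\varphi$ be piecewise linear on $\mc A\times(I\cap\Gamma)$. Then there are a piecewise linear map $\tau\colon\mc A\to\Gamma^l$, a polyhedral set $\Pi$ with $\tau(\mc A)=\Pi\cap\Gamma^l$, and a continuous function $\Phi\colon\Pi\times I\to\RR$ with polyhedral graph, such that
\[
\varphi(a,r)=\Phi(\tau(a),r).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{Lradial} to the graph of $\varphi$. We obtain $\tau$ and a polyhedral set $P$ such that $\varphi(a,r)=x$ iff $(\tau(a),r,x)\in P$.

The projection from the graph of $\tau$ to $\mathbb G_m^l$ is flat, so its image $\{w\mid v(w)\in\tau(\mc A)\}$ is a qcqs admissible open. Lemma \ref{Lradial}, applied over $\Sp K$, now gives $\Pi$. (This is a version of the theorem of Bieri and Groves \cite{BG84}.)

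The part of $P$ lying over $\Pi\times I$ is the graph of a function on $\Gamma$-points, hence also on real points. A function with compact graph is continuous.
\end{proof}

\subsection{Kinks.}
By Proposition \ref{Ppoly}, each $\varphi(a,\cdot)$ extends to a continuous piecewise linear function on $I$. For $m\in\QQ$, let $\lambda_{\varphi,m}(a)$ be the largest $r\in(0,r_0]$ at which its left-slope is less than $m$. If there is no such $r$, put $\lambda_{\varphi,m}(a)=0$. This is the kink considered in \cite{OW16}.

\begin{cor}\label{Cmin}
Let $\mc A$ be nonempty and qcqs, and let $\varphi$ be piecewise linear. Then the sets $\{\lambda_{\varphi,m}\leq t\}$, for $t\in I\cap\Gamma$, are qcqs admissible opens, and $\lambda_{\varphi,m}$ achieves its minimum on $\mc A$.
\end{cor}

\begin{proof}
We may assume that $\mc A$ is an affinoid. Let $Q$ be the set of $(\xi,t)\in\Pi\times I$ such that $\Phi(\xi,r)-mr$ is non-decreasing in $r$ on $[t,r_0]$. It is closed because $\Phi$ is continuous, so it is polyhedral. We have $\lambda_{\varphi,m}(a)\leq t$ iff $(\tau(a),t)\in Q$, which proves the first assertion. The coordinate $t$ achieves its minimum on $Q$ at a $\Gamma$-point $(\xi,t)$, and $\xi\in\tau(\mc A)$. This proves the second.
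\end{proof}

\section{Relative covers}\label{Srelative}

\subsection{Relative open disks.}\label{Srescale}
A \emph{chart} is a smooth morphism $\mf U\to\mf A$ of affine formal $R$-schemes, of relative dimension one, together with a function $T$ on $\mf U$ whose zero scheme maps isomorphically onto $\mf A$.

\begin{defn}\label{Dfamily}
Let $\mc X\to\mc A$ be a smooth relative curve with a section. An admissible open $\mc D\subset\mc X$ is a \emph{relative open disk} centered at this section if, locally on the members of an admissible affinoid covering of $\mc A$, there is a chart whose generic fiber $\mc U$ is open in $\mc X$, such that $T=0$ is the section and $\mc D=\{x\in\mc U\mid v(T(x))>0\}$.

Given such a disk, a \emph{family of covers} is a finite flat morphism $\mc F\colon\mc Y\to\mc X$ of degree $n\geq1$ such that all fibers $\mc Y_a$ are reduced.
\end{defn}

Up to the choice of a center, which can be made locally, this is the notion of relative open disk in \cite[Definition 4.1 and Lemma 4.2]{OW16}. We do not require $\mc X\to\mc A$ to be proper. Each $\mc F_a$ is a cover as in \S\ref{Ssingle}. We write $D$, $D[r]$ and $D(r)$ for the disks in any fiber, and $\chi_a$, $\nu_a$, $\Delta_a$, $\sw_{\rho,a}$ for the invariants of $\mc F_a$.

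Let $\mc S=\mc S_{[0,r_0]}$, and let $\mf S$ be an affine formal model of $\mc S$ on which $s$ is regular. Given a chart, we may shrink $\mf U$ around the section so that $T\colon\mf U\to\hat{\mathbb A}^1_{\mf A}$ is \'etale. Pull this morphism back along
\[
\hat{\mathbb A}^1_{\mf A\times\mf S}\to\hat{\mathbb A}^1_{\mf A},\qquad T=st.
\]
The result is smooth over $\mf A\times\mf S$, and with the function $t$ it is again a chart. Its generic fiber is the open subset $v(T)\geq v(s)$ of $\mc U\times\mc S$, and its open disk above $(a,s)$ is $D(v(s))$. Thus $\mc F$ gives a family of covers parameterized by $\mc A\times\mc S$, which we call the \emph{rescaled family}.

\subsection{Simultaneous reduction.}
We recall the reduced fiber theorem \cite[Theorem 2.1]{BLR}, combined with flattening \cite[Theorem 4.1]{BL93}. Let $\mf V\to\mf A$ be a morphism of formal schemes whose generic fiber is flat with geometrically reduced fibers. Then there is a morphism $\mf A'\to\mf A$, \'etale and surjective on generic fibers, and a finite morphism $\mf V'\to\mf V\times_{\mf A}\mf A'$, an isomorphism on generic fibers, such that $\mf V'\to\mf A'$ is flat with geometrically reduced fibers.

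\begin{prop}\label{Pmodel}
Let $\mc F$ be a family of covers over a qcqs space $\mc A$. Locally on $\mc A$, there are a chart $\mf U\to\mf A$ and a finite free morphism $\mf V\to\mf U$ with generic fiber $\mc F^{-1}(\mc U)\to\mc U$, having the following property. For every complete algebraically closed $L\supset K$ and every $a\in\mc A(L)$, the fiber $\mf V_a$ is the canonical model of $\mc F_a^{-1}(\mc U_a)$.
\end{prop}

\begin{proof}
Start with any chart. Choose finitely many generators of $\OO(\mc F^{-1}(\mc U))$ over $\OO(\mc U)$, and scale them to be integral over $\OO(\mf U)$. They define a model $\mf V$ that is finite over $\mf U$. By the theorem just recalled, we may assume that $\mf V\to\mf A$ is flat with geometrically reduced fibers, and $\mf V$ is still finite over $\mf U$. An affine model with reduced special fiber is the canonical model \cite[Proposition 1.1]{BL85}. This gives the stated property.

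Every closed point of $\mf A$ is a specialization of a point of $\mc A$. So the fibers of $\mf V$ over closed points are reduced of pure dimension one, and hence flat over the corresponding fibers of $\mf U$. By the fiberwise criterion, $\mf V\to\mf U$ is flat, and thus locally free. It becomes free after we shrink $\mf A$ and shrink $\mf U$ around the section, which does not change $\mc D$.
\end{proof}

\begin{cor}\label{Clocus}
Let $\mc A$ be qcqs. The set $\mc B$ of points $a$ for which $\mc F_a^{-1}(D)$ is a disjoint union of open disks is a qcqs admissible open of $\mc A$. The same property holds for every $a\in\mc B(L)$, where $L\supset K$ is complete and algebraically closed.
\end{cor}

\begin{proof}
First suppose that we have models as in Proposition \ref{Pmodel}, with special fibers $\bar V\to\bar A$. The non-smooth locus of this morphism is closed. Its intersection with $T=0$ is finite over $\bar A$, and so has closed image $Z\subset\bar A$. By Lemma \ref{Ldisk}(i), an $L$-point has the stated property iff it specializes into $\bar A\setminus Z$. The tube of this open set is qcqs.

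In general, $\mc B$ is the image of such tubes under a flat morphism, and so is a qcqs admissible open. Classical points are dense in the associated compact Berkovich spaces. Hence the tubes surject onto $\mc B$ on Berkovich points, and so also on $L$-points.
\end{proof}

The proof also shows that the disks in question are defined over a finite extension of $K$ when $a$ is a classical point.

\subsection{Variation of the ramification invariants.}

\begin{lem}\label{Lgauss}
Let $g_1,\dots,g_l$ be functions on the generic fiber of a chart. Suppose that there is no $a$ for which they all vanish identically on the disk above $a$. Then $a\mapsto\min_iv_0(g_{i,a})$ is piecewise linear.
\end{lem}

\begin{proof}
After scaling, $g_i\in\OO(\mf U)$. Expand $g_i=\sum_jg_{ij}T^j$ with $g_{ij}\in\OO(\mf A)$, and let $J\subset\OO(\mf A)$ be the ideal generated by all the $g_{ij}$. These have no common zero on the generic fiber, so $J$ contains a nonzero $\varpi\in R$.

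Modulo $\varpi$, the chart and the $g_i$ are of finite presentation. They are therefore defined over a noetherian subring of $\OO(\mf A)/\varpi$, and this subring contains the images of all the $g_{ij}$. Hence $J$ is generated by $\varpi$ and finitely many $g_{ij}$. Our function is the minimum of the valuations of these generators.
\end{proof}

\begin{prop}\label{Pinvariants}
Let $\mc F$ be a family of covers over a qcqs space $\mc A$, and let $r_0\in\Gamma_{>0}$. The following functions of $(a,r)$ are piecewise linear on $\mc A\times([0,r_0]\cap\Gamma)$:
\begin{enumerate}
\item $\nu_a(r)$;
\item $\Delta_a(r)$, if every $\mc F_a$ is generically \'etale over $D$;
\item $\sw_{\rho,a}(r)$, if $G$ acts on $\mc Y$ over $\mc X$ so that every $\mc F_a$ is $G$-Galois, and $\rho$ is any character of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{Pmodel} to $\mc F$ and to the rescaled family. Locally on $\mc A\times\mc S$, we obtain tuples $e$ and $b$ whose restrictions above $(a,s)$ are bases for $\mc F_a$ at $0$ and at $v(s)$, respectively. The restriction of $\det(e/b)$ to the center is a unit on the parameter space, so (i) follows from \eqref{Enu}.

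The Gauss valuation $v_0$ of the rescaled family above $(a,s)$ is $v_{v(s)}$. So (ii) follows from \eqref{EDelta} and Lemma \ref{Lgauss}, applied to $\disc b$. Likewise, (iii) follows by applying Lemma \ref{Lgauss} to the coefficients of the norm in \eqref{Esw}.
\end{proof}

In particular, these functions are continuous in $r$, by Proposition \ref{Ppoly}. So their values at $r=0$, and the normalization of $\nu$, do not depend on the chart.

\section{The main result}\label{Smain}

\begin{defn}\label{Dalgebraic}
Let $A$ be a $K$-affinoid algebra, for instance $A=K$. Let $X\to\Spec A$ be a smooth projective curve with geometrically connected fibers, and fix a relative open disk in $X^{\an}$. Let $H$ be a separated $A$-scheme of finite type, and let $Y\to X\times_AH$ be finite and flat of degree $n$, with $Y\to H$ having geometrically reduced fibers. The resulting family of covers over $\mc A=H^{\an}$ is called \emph{algebraic}.
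\end{defn}

\begin{thm}\label{Tmain}
Let $K$ be any complete non-trivially valued non-archimedean field, and let $\mc F$ be a family of covers parameterized by $\mc A$. Assume that $\mc A$ is qcqs or that $\mc F$ is algebraic. Suppose there are $r_i\in\Gamma_{>0}$ tending to $0$ and points $a_i\in\mc A$ such that $\mc F_{a_i}^{-1}(D[r_i])$ is a disjoint union of closed disks.

Then there is a nonempty qcqs admissible open $\mc B\subset\mc A$ such that $\mc F_a^{-1}(D)$ is a disjoint union of open disks for all $a\in\mc B$. If $\mc A$ is qcqs, we can take $\mc B$ to be the set of all points with this property. If every $\mc F_a^{-1}(D)$ is connected, then $\mc F_a^{-1}(D)$ is an open disk for all $a\in\mc B$.
\end{thm}

\begin{proof}
First let $\mc A$ be qcqs, and choose $r_0\geq r_i$ for all $i$. By Corollary \ref{Clocus}, applied to the rescaled family, the set
\[
W=\{(a,s)\in\mc A\times\mc S\mid \mc F_a^{-1}(D(v(s)))\text{ is a disjoint union of open disks}\}
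\]
is a qcqs admissible open. By Lemma \ref{Ldisk}(iii), it contains points with $v(s)=r_i$ for every $i$. By the maximum principle, $v(s)$ achieves its minimum on $W$, and this minimum must be $0$. So the set $\mc B$ of Corollary \ref{Clocus} is nonempty.

Now let $\mc F$ be algebraic. Passing to a subsequence, we may assume that $H$ is connected. The fibers of $Y\to H$ are then reduced curves of pure dimension one with a fixed Hilbert polynomial. By a theorem of Alexeev and Knutson \cite[Theorem 0.4, Corollary 2.2 and Theorem 2.5]{AK}, flat families of such curves with a finite morphism to $X$ form a proper Artin stack $\mc M$ over $A$ with finite stabilizers. Such a stack admits a finite surjection $M\to\mc M$ from a scheme \cite[Theorem 2.7]{EHKV}, and $M$ is proper over $A$.

The scheme $H'=H\times_{\mc M}M$ is finite and surjective over $H$. By Nagata's theorem, it is a dense open subscheme of a proper $M$-scheme $\bar H$. Pulling back the universal family gives a finite morphism $\bar Y\to X\times_A\bar H$, which extends the given family over $H'$. The scheme $\bar Y$ is flat over $\bar H$, with geometrically reduced fibers of pure dimension one. By the fiberwise criterion, it is flat over $X\times_A\bar H$.

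We thus have a family of covers over the qcqs space $\bar H^{\an}$, and the $a_i$ lift to $H'$. The first case gives a nonempty admissible open of $\bar H^{\an}$ on which the inverse image of $D$ is a disjoint union of open disks. This open meets $(H')^{\an}$, because the complement of $(H')^{\an}$ is a nowhere dense analytic subset. Hence some $a\in H^{\an}$ has the required property. Applying Corollary \ref{Clocus} to an affinoid neighborhood of $a$ gives $\mc B$.

The last assertion is immediate.
\end{proof}

A good tower in the sense of \cite{OW16} is a family of covers, and its inverse images of $D$ are connected by \cite[Assumption 4.12(i)]{OW16}. So Theorem \ref{Tmain} contains \cite[Theorem 5.2]{OW16}.

\begin{rem}
In the algebraic case, reducedness of the fibers is no restriction. A finite flat cover of $X_a$ is reduced as soon as it is reduced above some $D[r]$. So one may replace $H$ by the open subscheme over which the fibers are geometrically reduced.
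\end{rem}

\begin{rem}
The following examples, in residue characteristic different from $2$, show that the other hypotheses are needed.
\begin{enumerate}
\item Consider $y^2=T(T-a)$ over the half-open annulus $0<v(a)\leq r_0$. The inverse image of $D[r]$ is a disk for $r>v(a)$, but that of $D$ is always an annulus. So a non-algebraic family must be assumed quasi-compact.
\item Consider $y^2=(T-a)(T-a^2)$ over the affinoid given by $0\leq v(a)\leq r_0$ and $v(a-1)=0$. The inverse image of $D[r]$ is a single disk if $v(a)<r\leq2v(a)$. The inverse image of $D$ is an annulus if $v(a)>0$, and two disks if $v(a)=0$. So connectedness is needed to obtain a single disk.
\end{enumerate}
\end{rem}

We now turn to the different and the Swan conductors.

\begin{cor}\label{Ckinks}
Let $\mc F$ be a family of covers over a nonempty qcqs space $\mc A$, and let $r_0\in\Gamma_{>0}$. Let $\varphi$ be one of $-2\nu$, $\Delta$ or $\sw_\rho$, in the last two cases under the assumptions of Proposition \ref{Pinvariants}.
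\begin{enumerate}
\item On every affinoid open of $\mc A$, we have $\varphi(a,r)=\Phi(\tau(a),r)$ for $r\in[0,r_0]\cap\Gamma$, with $\tau$ and $\Phi$ as in Proposition \ref{Ppoly}.
\item For every $m\in\QQ$, the kink $\lambda_{\varphi,m}$ achieves its minimum on a nonempty qcqs admissible open of $\mc A$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Propositions \ref{Pinvariants} and \ref{Ppoly} with Corollary \ref{Cmin}.
\end{proof}

\begin{rem}
For a Galois cover, or for a residually purely inseparable tower, $\Delta/n$ is the function $\delta^{\Berk}$ of \cite{OW16}. In general the different can depend on the point above $x_r$, and $\Delta/n$ is its weighted mean. Thus Corollary \ref{Ckinks}(ii) gives both parts of \cite[Corollary 5.3]{OW16} without residual inseparability, and without the hypothesis on the intermediate cover.

The case $\varphi=-2\nu$ treats other topological types. By Proposition \ref{Pslope}, for any integer $c$ we have $\lambda_{-2\nu,\,c-n}(a)\leq t$ iff $\chi_a(r)\geq c$ for all $r\in[t,r_0)\cap\Gamma$.

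Unlike the Kummer-theoretic computation in \cite{OW16}, our argument does not produce explicit equations for these loci.
\end{rem}

\section{Covers of the open disk}\label{Sopen}

In this section $D$ is the open unit disk and $\mc A$ is qcqs. We consider a finite flat morphism $\mc F\colon\mc Y\to\mc A\times D$ with reduced fibers, which need not extend across the boundary. The preceding results apply to $D(r)\subset D[r]$ for every $r\in\Gamma_{>0}$. The proof of Lemma \ref{Ldisk}(iii) also applies for $r=0$.

\subsection{Enlarging the ground field.}

\begin{thm}\label{Topen}
Suppose there are $r_i\in\Gamma_{>0}$ decreasing to $0$ and $a_i\in\mc A$ such that $\mc F_{a_i}^{-1}(D[r_i])$ is a disjoint union of closed disks. Then there are a complete algebraically closed extension $L$ of $K$ and a point $a\in\mc A(L)$ such that $\mc F_a^{-1}(D)$ is a disjoint union of open disks.
\end{thm}

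\begin{proof}
Passing to a subsequence, we may assume that $\mc A$ is an affinoid. Let $\mc B_i$ be the locus of Corollary \ref{Clocus} for $D(r_i)$. By Lemma \ref{Ldisk}(iii), the $\mc B_i$ are nonempty and decreasing. The associated Berkovich spaces are compact, so they have a common point. It gives a point $a\in\mc A(L)$, where we may take $L$ algebraically closed and spherically complete, with value group $\RR$. By Corollary \ref{Clocus} and Lemma \ref{Ldisk}(iii), every $\mc F_a^{-1}(D[r_i])$ is a disjoint union of closed disks.

The number of these disks is non-increasing in $i$. After dropping finitely many indices, each component $E$ of $\mc F_a^{-1}(D)$ is therefore a strictly increasing union of closed disks $E_i=E\cap\mc F_a^{-1}(D[r_i])$. It remains to show that $E$ is an open disk, which is a standard consequence of spherical completeness.

Fix $y_0\in E_1$. Choose isomorphisms $S_i\colon E_i\to\{|S|\leq\rho_i\}$ that vanish at $y_0$ and have the same differential there. For $j\geq i$, the restriction of $S_j$ to $E_i$ is an open immersion, so
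\[
S_j=S_i+\sum_{l\geq2}c_{ijl}S_i^l,\qquad |c_{ijl}|\leq\rho_i^{1-l}.
\]
Moreover $E_i=\{|S_j|\leq\rho_i\}$, and the $\rho_i$ are strictly increasing. By Ingleton's Hahn--Banach theorem \cite{In52}, the limit functional extends to a linear form $\Lambda$ of norm $1$ on bounded sequences in $L$. Put $S(y)=\Lambda((S_j(y))_j)$, ignoring the finitely many undefined terms.

On $E_{i-1}$ the displayed series converge uniformly in $j$. So there $S=S_i+\sum_{l\geq2}\Lambda((c_{ijl})_j)S_i^l$, with the same bounds on the coefficients. It follows that $S$ maps $E_{i-1}$ isomorphically onto $\{|S|\leq\rho_{i-1}\}$. Hence $E\cong\{|S|<\sup_i\rho_i\}$. The supremum is finite, because $T$ is a bounded nonconstant function on $E$.
\end{proof}

\subsection{A counterexample over the original field.}
Let $K$ be discretely valued, with uniformizer $\pi$ and countable residue field of characteristic $p>0$, such as $\bar{\mathbb F}_p$. In characteristic $0$, assume that $\zeta_p\in K$ and that $\mu:=\zeta_p-1$ satisfies $v(\mu)>v(\pi)$. In characteristic $p$, put $\zeta_p=1$ and $\mu=0$. Let $\mc A=\Sp K\{a\}$ be the closed unit disk.

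\begin{thm}\label{Tcounter}
There is a family $\mc F\colon\mc Y\to\mc A\times D$ of $\ZZ/p$-Galois covers, defined by a finite flat algebra over $R\{a\}[[T]]\otimes_RK$, with the following properties.
\begin{enumerate}
\item The fibers are smooth, the branch locus is finite and independent of $a$, and $\mc F_a^{-1}(D(r))$ is connected for all $a$ and $r$.
\item For every $r\in\Gamma_{>0}$, there is $a\in\mc A$ such that $\mc F_a^{-1}(D[r])$ is a closed disk.
\item There is no $a\in\mc A(C)$ such that $\mc F_a^{-1}(D)$ is an open disk.
\end{enumerate}
\end{thm}

We first construct a family of \'etale covers. Following \cite{SOS}, put
\[
\wp(y)=\frac{(1+\mu y)^p-1}{\mu^p}\quad\text{in characteristic }0,\qquad\wp(y)=y^p-y\quad\text{in characteristic }p.
\]
This is a monic polynomial over $R$. It is congruent to $y^p-y$ modulo $\mu$ and invariant under $y\mapsto\zeta_py+1$. For a sequence $g=(g_k)_{k\geq1}$ in $\{0,1\}$, consider the equation
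\begin{equation}\label{Etorsor}
\wp(y)=G_{a,g}:=\pi^{-1}\Bigl(aT+\sum_{k\geq1}g_kT^{p^k}\Bigr).
\end{equation}
Since $1+\mu^pG_{a,g}$ is a unit, this defines an \'etale $\ZZ/p$-torsor $P_g$ over $R\{a\}[[T]]\otimes_RK$. We write $P_{a,g}\to D$ for its fibers.

\begin{lem}\label{Lsplit}
For every $g$ and every $r\in\Gamma_{>0}$, there is $a\in\mc A$ such that $P_{a,g}$ splits over $D[r]$. For all but countably many $g$, there is no $a\in\mc A(C)$ such that $P_{a,g}$ splits over $D$.
\end{lem}

\begin{proof}
For power series over $C$, we write $\equiv$ if all coefficients of the difference have absolute value at most $|\mu/\pi|<1$. If $w=\sum w_jT^j$ with $|w_j|\leq|\pi|^{-1/p}$, then
\begin{equation}\label{Ewp}
\wp(w)\equiv\sum_jw_j^pT^{pj}-w,
\end{equation}
and the right hand side is additive in $w$ up to $\equiv$.

Given $r$, choose $m\geq1$ with $p^{m+1}r>v(\pi)$. Put $c_m=0$, and for $k=m,\dots,1$ choose $c_{k-1}\in\bar K$ with $c_{k-1}^p=c_k+g_k/\pi$. Then $|c_k|\leq|\pi|^{-1/p}$ for all $k$, so $a=-\pi c_0$ lies in $\mc A$. For $w=\sum_{k<m}c_kT^{p^k}$, equation \eqref{Ewp} gives
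\[
\wp(w)\equiv\pi^{-1}\Bigl(aT+\sum_{k\leq m}g_kT^{p^k}\Bigr).
\]
The remaining terms of $G_{a,g}$ have norm less than $1$ on $D[r]$. So the polynomial $\wp(w+u)-G_{a,g}$ in $u$ is integral on $D[r]$ and reduces to $u^p-u$. It splits by Hensel's lemma. This proves the first assertion.

Now suppose that $P_{a,g}$ and $P_{a',g'}$ both split over $D$, and that $|a-a'|<|\pi|$. We claim that $g=g'$. Let $w$ and $w'$ be solutions of the respective equations \eqref{Etorsor} on $D$. They are bounded by $|\pi|^{-1/p}$, and hence so are the coefficients of $u=w-w'=\sum u_jT^j$. By \eqref{Ewp},
\[
u_1\equiv-\frac{a-a'}{\pi},\qquad u_{p^k}\equiv u_{p^{k-1}}^p-\frac{g_k-g_k'}{\pi}\quad(k\geq1).
\]
Suppose that $k$ is the first index with $g_k\neq g'_k$. Then $|u_{p^j}|<1$ for $j<k$, and so $|u_{p^k}|=|\pi|^{-1}$. This contradicts the bound on $u$, and the claim follows.

Since the residue field of $K$ is countable, $C$ has a countable dense subset. So $\mc A(C)$ is covered by countably many open disks of radius $|\pi|$. By the claim, each of them accounts for at most one sequence $g$.
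\end{proof}

The points $-\pi c_0$ above are modeled on truncations of the formal sum $-\pi\sum_k(g_k/\pi)^{1/p^k}$, a type of expansion familiar from Artin--Schreier theory. For most $g$ these truncations have no pseudo-limit in $C$.

\begin{proof}[Proof of Theorem \ref{Tcounter}]
Fix a sequence $g$ for which no $P_{a,g}$ splits over $D$, and drop $g$ from the notation. Let $E\to D$ be the $\ZZ/p$-cover $\wp(y)=1/T$. With $S=1/y$, it is given by
\[
T=S^p/Q(S),\qquad Q\in R[S],\quad Q(0)=1,\quad Q\equiv1-S^{p-1}\pmod\mu.
\]
Thus $E$ is the open unit disk with parameter $S$, and the inverse image of each $D[r]$ is a closed disk. The cover is totally ramified above $T=0$, and has one other branch point, $T=-\mu^p$, in characteristic $0$. It extends to a cover of $\mathbb P^1$ with separable good reduction. So its different satisfies $\Delta_E(r)\to0$ as $r\to0$.

Let $\mc Y$ be the twist of $E$ by the torsor $P$, that is, the quotient of $E\times_DP$ by the antidiagonal action of $\ZZ/p$. It is finite and flat over $R\{a\}[[T]]\otimes_RK$, and it becomes isomorphic to $E$ after the \'etale base change $P$. Hence each $\mc Y_a$ is smooth, has the same discriminant divisor as $E$, and is totally ramified above $0$. This proves (i). Wherever $P_a$ splits we have $\mc Y_a\cong E$, so Lemma \ref{Lsplit} gives (ii).

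For (iii), suppose that $\mc Y_a$ is an open disk for some $a\in\mc A(C)$. By (i) and Lemma \ref{Ldisk}(iii), the inverse image of every $D(r)$ is an open disk. By Corollary \ref{Cslope}, the continuous piecewise linear functions $\Delta_{\mc Y_a}$ and $\Delta_E$ have the same slopes on $(0,\infty)$. For $r>v(\pi)$ the function $G_a$ has norm less than $1$ on $D[r]$, so $P_a$ splits there and the two functions agree. Therefore $\Delta_{\mc Y_a}=\Delta_E$.

Over $\mc H_r$, the algebra of $P_a$ is contained in the tensor product of the algebras of $E$ and $\mc Y_a$. Let $\Delta'$ be the valuation of the discriminant of the maximal order in this tensor product. The order contains the tensor product of the maximal orders of the two factors, so $\Delta'\leq p(\Delta_E(r)+\Delta_{\mc Y_a}(r))$. Transitivity of discriminants gives $\Delta'\geq p\Delta_{P_a}(r)$. Hence
\[
0\leq\Delta_{P_a}(r)\leq2\Delta_E(r)\longrightarrow0\qquad\text{as }r\to0.
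\]
On the other hand, $P_a$ is \'etale, so the right-slope of $\Delta_{P_a}$ is $\chi_{P_a}(r)-p\leq0$. It follows that $\Delta_{P_a}$ vanishes identically, and that $\chi_{P_a}(r)=p$ for all $r>0$. By Lemma \ref{Ldisk}(ii), $P_a$ splits over every $D(r)$ with $r>0$, and hence over $D$. This contradicts the choice of $g$.
\end{proof}

\end{document}
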